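# The backbite chain is ergodic on every rectangular grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The backbite move is a standard Monte Carlo move for sampling Hamiltonian paths on a lattice. Oberdorf, Ferguson, Jacobsen and Kondev (2006) left open whether it connects all Hamiltonian paths of a square grid. We prove that it does, on every m × n grid, and that O((mn)²) moves suffice. The backbite Markov chain therefore converges to the uniform distribution.

## 1. Introduction

Let G be the grid graph on {0,…,m−1} × {0,…,n−1}, and put N = mn. A path and its reversal are regarded as the same path.

Let v₁…v_N be a Hamiltonian path, and let v_i, with i ≤ N−2, be adjacent to v_N. Then

$$v_1\cdots v_i\,v_N\,v_{N-1}\cdots v_{i+1}$$

is again a Hamiltonian path. We say that v_N *bites* v_i. This operation, performed at either end, is a *backbite*. Its inverse is also a backbite. Mansfield [1] introduced the move for polymer simulation. In graph theory it is Pósa's rotation [9].

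### Previous results

Oberdorf et al. [2] used backbites to sample compact polymers on square grids. Their sampler is unbiased only if backbites connect all Hamiltonian paths. They verified this by computer for square grids up to 6 × 6, and reported that they could not prove it in general. Jacobsen [3] made a similar check on the 3 × 3 × 3 cube.

For general rectangles, connectivity was known only with other moves:

- Nishat, Srinivasan and Whitesides [8] connected a restricted class of paths by switches in unit squares.
- Kazazi [4] connected all Hamiltonian cycles by double switches.
- The strongest result for paths is Kazazi's [5, Theorem I.2]. For n ≥ m, any two Hamiltonian paths are connected by n²m + O(n²) moves, when switches, double switches and backbites are all allowed.

For backbites alone, connectivity is known for graphs containing the square of a Hamiltonian path [6]. It is also known under Ore's degree condition, by work of Estereg and of Kazazi (see [7], which also reports an extension by Çam). These results do not cover large grids, which are sparse and bipartite. The shape of the grid matters: connectivity fails for the union of two 4 × 4 squares offset by one unit [5; 6, §7].

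### New results

**Theorem 1.** For all m, n ≥ 1, any Hamiltonian path of the m × n grid can be transformed into any other by at most N² + 20N backbites. Such a sequence can be found in time polynomial in N.

The *backbite chain* chooses one of the two ends and one of the four lattice directions uniformly at random. It performs the corresponding backbite if there is one, and otherwise stays put.

**Corollary 2.** On every rectangular grid and from every initial path, the backbite chain converges to the uniform distribution on Hamiltonian paths.

*Proof.* Each backbite and its inverse have probability 1/8, so the transition matrix is symmetric. Every state has positive holding probability. Theorem 1 gives irreducibility. ∎

### Method

We take our strategy from Kazazi's theorem on cycles [4]. The grid is peeled from its boundary towards a canonical form, using sequences of moves that preserve earlier progress. The Jordan curve theorem and a forcing argument along a diagonal show that these sequences exist. His device of cutting off a cycle and rejoining it elsewhere also has a counterpart here (Lemma 8).

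The new difficulty is that a backbite acts only at an end of the path, and the end might be trapped far from where it is needed. Section 2 uses Euler's formula to describe the sets that an end fails to reach. Section 3 shows that such sets cannot obstruct the peeling. Sections 4 and 5 carry out the peeling. No earlier reconfiguration theorem is used.

## 2. The vertices that a moving end misses

A *region* is a finite 2-connected induced subgraph R of ℤ² whose bounded faces are all unit squares. Write ∂R for its outer cycle and |R| for its number of vertices. A vertex of ∂R is a *convex corner* if it has degree 2, and a *reflex corner* if it has degree 4.

Fix a Hamiltonian path P of R, directed from s to t. Colour ℤ² as a chessboard so that **the last vertex t is white**. The first vertex s may have either colour. A *rotation* is a backbite at the last vertex. It keeps s fixed, and the new last vertex is again white.

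### 2.1. The search

We use Pósa's closure procedure. Start with S = {t} and P_t = P. Whenever one rotation of a recorded path P_w, w ∈ S, gives a path ending at a vertex w′ ∉ S, add w′ to S and record that path as P_{w′}. Stop when no vertex can be added.

Each P_w is obtained from P by at most |S| − 1 ≤ |R|/2 rotations. Let U be the set of white vertices outside S. If s is white, then s ∈ U. We need two facts.

**(R1)** Every P_w has the same edges at the vertices of U as P has.

Indeed, the edge added by a rotation has the old last vertex as its white end. The deleted edge has the new last vertex as its white end. For the rotations we recorded, both lie in S.

**(R2)** If v is a neighbour of w ∈ S, then the successor of v on P_w lies in S.

Indeed, either this successor is w, or it becomes the last vertex when w bites v.

### 2.2. Tiles and islands

Work on the sphere. Place a new vertex ∞ in the outer face and join it to every white vertex of ∂R. Every face of the resulting graph R⁺ is a quadrilateral. In each face draw the diagonal joining its two non-white vertices.

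These diagonals form a simple plane graph B on the black vertices and ∞. Each face of B contains exactly one white vertex w, and its vertices are the neighbours of w in R⁺. We call this closed face the *tile* of w, and we call the edges of B *sides*. The tile of w has 4 − κ(w) sides, where

$$\kappa(w)=\begin{cases}1&\text{if } w \text{ is a convex corner},\\ -1&\text{if } w \text{ is a reflex corner},\\ 0&\text{otherwise.}\end{cases}$$

Join two vertices of U when their tiles share a side. The connected components of this relation are called *islands*.

Fix an island A and put κ(A) = ∑_{w∈A} κ(w). Form a compact connected surface Σ by gluing the tiles of A along their common sides, making no other identifications. Thus a vertex of B gives one vertex of Σ for each maximal fan of A-tiles around it. It gives an interior vertex exactly when all its tiles belong to A. The "vertices of Σ" are always these tile vertices, never the white centres.

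Since A is a component, **every boundary side of Σ is also a side of the tile of a vertex of S**.

**Lemma 3.** Σ is a closed disc with at least three boundary vertices, and ∞ gives at most one vertex of Σ.

*Proof.* Let Z be the union of the tiles not in A. The last vertices before and after a rotation have a common black neighbour. So the union of the tiles of S is connected, even after ∞ is removed. Every other island shares a side with a tile of S. Hence Z∖{∞} and Z are connected.

The interior of Σ is the complement of Z in the sphere. It is connected and has connected complement, so it is simply connected. Since Σ has nonempty boundary, it is a disc. Its boundary is a closed trail in the simple graph B, so it has length at least three.

Suppose there were two fans of A-tiles at ∞. Join them by an arc in the interior of Σ and close this arc through ∞. The resulting Jordan curve misses Z∖{∞} and has points of this set on both sides. This contradicts connectedness. ∎

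### 2.3. Threads

Draw in Σ all edges of P that are incident with A. Each joins the centre of a tile to a vertex of that tile. Let d(v) be the number of these edges at a vertex v of Σ.

A boundary vertex v ≠ ∞ has a neighbour in S. By (R1) and (R2), at most one edge of P joins it to U. Hence:

- d(v) ≤ 1 at every boundary vertex;
- d(v) = 2 at every interior vertex, except that d(∞) = 0 and d(s) = 1 if these vertices are interior.

The drawn edges form disjoint subpaths of P, which we call *threads*. A thread meets the boundary of Σ only at its ends. The following property is the key one.

**(T)** No thread joins two consecutive boundary vertices of Σ.

Indeed, two such vertices would both be neighbours of some w ∈ S. By (R1), the thread is a subpath of P_w. Whichever of its ends comes first on P_w has its successor in A, contrary to (R2).

Define

$$\varepsilon=\begin{cases}1&\text{if } s\in A,\\ -1&\text{if } s \text{ is black and is an interior vertex of }\Sigma,\\ 0&\text{otherwise.}\end{cases}$$

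Recall that t ∉ A. So if ε ≠ 0, one thread T₀ runs from s to a boundary vertex z₀. Every other thread joins two boundary vertices, and we call it a *chord*.

A boundary vertex v is *free* if d(v) = 0. In particular, ∞ is free whenever it is a boundary vertex. Let f be the number of free vertices. Put ι = 1 if ∞ is an interior vertex of Σ, and ι = 0 otherwise.

**Lemma 4.**

$$f+2\iota=2-\kappa(A)+\varepsilon. \tag{1}$$

*Proof.* Let Σ have I interior vertices, ℓ boundary vertices and E sides. Then 2E = 4|A| − κ(A) + ℓ. Euler's formula I + ℓ − E + |A| = 1 gives

$$2I+\ell-2|A|=2-\kappa(A).$$

Counting the drawn edges at their white ends and at their black ends gives

$$2|A|-\mathbf 1_{\varepsilon=1}=2I-2\iota-\mathbf 1_{\varepsilon=-1}+\ell-f.$$

Thus 2I + ℓ − 2|A| = f + 2ι − ε, and (1) follows. ∎

**Lemma 5.** Suppose that ∞ is a boundary vertex of Σ, and that ε = 0 or s ∈ ∂R. Then f ≥ 2.

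If moreover f = 2 and ε ≠ 0, then for some k ≥ 0 the boundary vertices in cyclic order are

$$\infty,\ z_0,\ z_1,\dots,z_k,\ e,\ z'_k,\dots,z'_1. \tag{2}$$

Here e is free, and the chords are T₁,…,T_k, where T_j joins z_j to z′_j.

*Proof.* Chords do not cross. So a nonempty run of consecutive boundary vertices cannot be perfectly matched by chords, because an innermost chord would violate (T).

If ε = 0, apply this to the run of all boundary vertices other than ∞. It must contain a free vertex, so f ≥ 2.

Suppose ε ≠ 0. Extend T₀ from s to ∞, using the edge s∞ of R⁺ if s is white, and the side s∞ if s is black. This gives an arc across Σ from z₀ to ∞ that meets no chord. It divides the other boundary vertices into two runs, and no chord joins the two runs. Each nonempty run therefore contains a free vertex. By Lemma 3 at least one run is nonempty, so f ≥ 2.

If f = 2, one run is empty and the other contains exactly one free vertex e. Every chord has e between its ends in this run. Otherwise its ends and the vertices between them would be perfectly matched by chords. So the chords are nested around e, which gives (2). ∎

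## 3. Steering the end

We keep the convention that the moving end is white.

**Lemma 6.** Let R be a rectangle with at least two rows and two columns.

(a) At most two white corners lie outside S.

(b) If s is black or s is a corner, then every white corner other than s lies in S.

*Proof.* Let A be an island containing a corner. Then κ(A) ≥ 1 is the number of corners in A. Also ∞ is a vertex of Σ, so f + 2ι ≥ 1.

If ε ≤ 0, then (1) forces ε = 0, ι = 0 and f = 1, contrary to Lemma 5. Hence s ∈ A, and (1) gives κ(A) ≤ 2. Since at most one island contains s, this proves (a). It also proves (b) when s is black.

Finally, suppose that s is a corner and A contains another corner. Then (1) again forces ι = 0 and f = 1, contrary to Lemma 5. ∎

Next we treat a rectangle from which the start of the bottom row has been removed. For integers a ≤ 0 < b and h ≥ 1, let R(a,b,h) be the graph induced on the lattice points of

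$$([a,b]\times[1,h])\ \cup\ ([1,b]\times\{0\}).$$

Put s = (0,1), ρ = (1,1), r = (1,0) and q = (0,0). The vertex q is not in R(a,b,h). Note that s and r have the same colour.

```
(a,h)  o o o o o o o o  (b,h)
       o o o o o o o o
(a,1)  o o o s ρ o o o
       . . . q r o o o  (b,0)
```

**Lemma 7.** Let P be a Hamiltonian path of R = R(a,b,h) that starts at s. Assume:

(∗) (b,0) is white; and either (a,1) is white, or a < 0 and (a,h) is white.

Then at most |R|/2 rotations suffice to make the last vertex

(i) equal to r, if s is white;

(ii) adjacent to s, if s is black.

*Proof.* **Degenerate cases.** If b = 1, then r = (b,0) is white and has degree one, so it is already the last vertex.

Let b ≥ 2 and h = 1. Since R − s is connected, a = 0. By (∗), s is white. The path P begins sρ, and the rest of it is a Hamiltonian path of the rectangle R − s starting at the black vertex ρ. Lemma 6(b) gives (i).

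From now on b, h ≥ 2, so R is a region. Its only reflex corner is ρ. Its convex corners are r and the four *main corners* (a,1), (a,h), (b,h), (b,0). Run the search of §2.1, and suppose that S contains no vertex of the required kind.

**Step 1: an island with nested chords.** We choose an island A, and let c be the number of main corners in A.

- In case (i), both s and r lie in U, and their tiles share the side ρ∞. Let A be their island. Then ε = 1. Since ρ is black, κ(A) = c + 1.
- In case (ii), all neighbours of s lie in U. Their tiles surround s, so they belong to one island A, and ε = −1. Since ρ ∈ A and r is black, κ(A) = c − 1.

In both cases ∞ is a vertex of Σ, and (1) reads

$$f+2\iota=2-c.$$

If ι = 1, every white vertex of ∂R lies in A. This includes (b,0), so c ≥ 1, which is impossible. Thus ∞ is a boundary vertex. Lemma 5 now gives f = 2, c = 0 and the structure (2).

Also a < 0. Otherwise (∗) would make s a white main corner, and it would lie in A.

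Put z_{k+1} = z′_{k+1} = e and T_{k+1} = {e}. The two boundary vertices next to ∞ are then z₀ and z′₁, including when k = 0.

**Step 2: locating z₀ and z′₁.** By Lemma 3, the A-tiles at ∞ form a single fan. So there is a subpath Γ of ∂R, with black ends z₀ and z′₁, whose white vertices are exactly those of A ∩ ∂R.

In both cases s and ρ are inner vertices of Γ. Since c = 0, Γ contains no white main corner. So by (∗), Γ stops before (b,0) in one direction and before (a,h) in the other. Therefore:

- one end α of Γ has x-coordinate at most −1;
- the other end β has y-coordinate 0;
- Γ contains no vertex on the line x = b or on the line y = h.

Here {α,β} = {z₀,z′₁}.

**Step 3: depth.** Every vertex of Σ other than ∞ lies on exactly one of T₀,…,T_{k+1}. Call the index its *depth*. For 1 ≤ j ≤ k, the chord T_j separates T₀,…,T_{j−1} from T_{j+1},…,T_{k+1} in the disc Σ.

The interior of a side meets no thread. So the ends of a side of Σ not incident with ∞ have depths that differ by at most one. Likewise, in case (i), each grid edge at s lies in Σ and crosses no thread. So the neighbours of s, viewed as vertices of its tile, have depth at most one.

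Let ‖·‖ denote the maximum norm. Every side not incident with ∞ is a diagonal of a unit square, and has norm one. Following the boundary (2), we see that every boundary vertex v ≠ ∞ of depth j satisfies

$$\|v-z_0\|\le j\qquad\text{or}\qquad\|v-z'_1\|\le j-1. \tag{3}$$

**Step 4: a diagonal that cannot leave Σ.** Define black lattice points v_i as follows.

| Case | v_i | Range |
|---|---|---|
| (i), with z₀ = α | (i, i) | i ≥ 1 |
| (i), with z₀ = β | (i−1, i+1) | i ≥ 1 |
| (ii) | (i, i+1) | i ≥ 0 |

Compare x-coordinates with α and y-coordinates with β. In all three cases,

$$\|v_i-z_0\|\ge i+1\qquad\text{and}\qquad\|v_i-z'_1\|\ge i. \tag{4}$$

We claim that every v_i gives a vertex of Σ of depth at most i. This holds for the first point, which is a neighbour of s in case (i) and is s itself in case (ii).

Suppose it holds for v_i. By (3) and (4), this vertex is not on the boundary of Σ. So all neighbours of v_i in R belong to A. In particular, if v_i ∈ ∂R then v_i ∈ Γ. By Step 2, v_i lies on neither of the lines x = b and y = h.

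The coordinates of v_i satisfy x ≥ 0 and y ≥ 1. Hence the unit square with lower left corner v_i lies in R, and its diagonal v_iv_{i+1} is a side. This side belongs to Σ because v_i is interior. By Step 3, its end v_{i+1} has depth at most i + 1.

This proves the claim for all i, which is impossible because R is finite. ∎

## 4. Extending a prescribed initial segment

The next lemma detaches a cycle and rejoins it at another place. Related two-move manipulations of closed paths appear in [7].

Suppose the vertices of G are partitioned into a cycle C and a path Q with ends p and q, where p = q is allowed. Let qv be an edge with v ∈ C. A Hamiltonian path is *attached by qv* if it consists of Q, the edge qv, and C with one of its two edges at v removed. We use the same term for edges at p.

**Lemma 8.** Let qv and pu be edges, where u and v are distinct vertices of C. Two backbites turn any path attached by qv into a path attached by pu.

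*Proof.* Write the path as p…q c₁…c_l, with c₁ = v and c_i = u, so that i ≥ 2. Let p bite c_i. This gives

$$c_{i-1}\cdots c_1\ q\cdots p\ c_i\cdots c_l.$$

Now let c_l bite c₁. This gives

$$c_{i-1}\cdots c_1\ c_l\cdots c_i\ p\cdots q,$$

which is attached by pu. ∎

**Lemma 9 (repair).** Let a directed Hamiltonian path of G begin with a path Q from p to q. Suppose that, in suitable lattice coordinates:

- q = (0,0), and the next vertex is s = (0,1);
- the vertices outside Q form R = R(a,b,h), and (∗) holds;
- if s is black, then p has a neighbour u ∈ R∖{s,r}.

Then at most |R|/2 + 4 backbites give a Hamiltonian path that begins with Q followed by r = (1,0).

*Proof.* A rotation of the part of the path in R is a backbite of the whole path. Apply Lemma 7 to that part.

If s is white, make r the last vertex and let it bite q.

If s is black, make the last vertex adjacent to s. Then R has a Hamiltonian cycle C, and the whole path is attached by qs. Apply Lemma 8 twice, passing first to a path attached by pu and then to a path attached by qr. ∎

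## 5. Proof of Theorem 1

If m = 1 or n = 1, there is only one Hamiltonian path. So let m, n ≥ 2.

We first describe a *sweep*. Suppose a final segment of the path fills a rectangle D with at least two rows and two columns, and starts at a corner of D. Let L be a boundary row or column of D starting at that corner. We want the path to follow all of L.

Suppose the path first leaves L at a vertex q before the end of L. Choose coordinates with q = (0,0), with L running along the x-axis in the positive direction, and with D in the upper half-plane. The vertices after q then form some R(a,b,h), and L runs from (a,0) to (b,0). The next vertex of the path is s = (0,1).

If its hypotheses hold, Lemma 9 makes the path follow L for at least one more step, with the same initial segment. Repeating this sweeps L. After the end of L, the path necessarily enters D − L at the adjacent corner.

Two remarks apply to all the sweeps below.

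1. If L has an even number of vertices, then (∗) holds. Indeed, |D| is even and the last vertex of the path is white, so (a,0) is black. Hence (b,0) and (a,1) are white.
2. In a succession of sweeps, each repair has a smaller value of |R| than the one before. So all repairs together use at most

$$M:=N^2/4+4N\ \ge\ \sum_{k=1}^{N-1}(k/2+4)$$

backbites.

### Case 1: N is even

By symmetry assume that m is even. The two ends of the path have opposite colours. Move the end that has the colour of (0,0). By Lemma 6(b), at most N/2 backbites bring it to (0,0). Now direct the path from this end.

We sweep the rows 0, 1, …, n−2 in turn, and maintain the following condition:

> For j ≥ 1, when the sweep of row j begins, the initial segment covering rows 0,…,j−1 has its two ends at the two ends of row j−1.

Condition (∗) holds by Remark 1. Let u be the vertex directly above the first vertex p. For j = 0, it lies in row 1. For j ≥ 1, it is the last vertex of row j. In either case u ∈ R at every repair. Since N is even, p is black and u is white. So u ∉ {s,r} whenever s is black, and Lemma 9 applies.

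The displayed condition holds after row 0 is swept. After row j is swept, for 1 ≤ j ≤ n−3, we restore it as follows. The initial segment Q is a Hamiltonian path of the rectangle formed by rows 0,…,j, and it ends at one end q of row j. Both p and the other end of row j have the colour opposite to q. Apply Lemma 6(b) inside this rectangle, keeping q fixed, to move p to the other end of row j. This takes at most N/2 moves, and each is a backbite of the whole path. We choose these moves by a fixed rule that depends only on Q.

By induction, the initial segment after each sweep does not depend on the path we started with. The last row is forced. So every Hamiltonian path reaches one and the same path within N/2 + M + nN/2 backbites. Since n ≤ N/2, any two paths are at distance at most

$$N+2M+nN\le N^2+9N.$$

### Case 2: m and n are odd

Both ends and all four corners have the majority colour, which is therefore white. By Lemma 6(a), we can move one end to a corner. If that corner is not (0,0), fix this end and use Lemma 6(b) to move the other end to (0,0). This takes at most N backbites in all. Direct the path from p = (0,0).

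Suppose first that the initial edge is horizontal. In every repair we take u to be the vertex (0,1) of G.

Sweep row 0. At each repair q ≠ p, so a < 0 and u ∉ {s,r}. The vertices with local coordinates (b,0) and (a,h) are corners of G, so (∗) holds.

The path now enters the rectangle y ≥ 1 at (m−1,1). Sweep its columns m−1, m−2, …, 1 in turn. Each has an even number n−1 of vertices, so (∗) holds by Remark 1. The vertex u lies in column 0, so it belongs to R and differs from r. It could equal s only if q = (1,1). But m is odd, so column 1 is traversed downwards. Thus (1,1) is its last vertex, and no repair is made there.

Column 0 is then forced. Hence every path that starts at (0,0) with a horizontal edge reaches one fixed path K within M backbites. By exchanging the coordinates, every path that starts at (0,0) with a vertical edge reaches one fixed path K′ within M backbites.

It remains to connect K and K′. The graph G − (0,0) has the following Hamiltonian cycle C:

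1. Run along row 0 from (1,0) to (m−1,0).
2. Snake through columns m−1,…,2 of the rectangle y ≥ 1, ending at (2,n−1).
3. Snake through rows n−1,…,1 of the first two columns, starting at (1,n−1). Since n−1 is even, this ends at (1,1).
4. Return to (1,0).

Apply Lemma 8 to C and the one-vertex path Q = (0,0), with v = (1,0) and u = (0,1). It gives two paths at distance at most two, one starting at (0,0) horizontally and the other vertically. So K and K′ are at distance at most 2M + 2.

Any two Hamiltonian paths are therefore at distance at most

$$2(N+M)+2M+2=N^2+18N+2\le N^2+20N.$$

In both cases the construction uses O(N) runs of the search in §2.1. Each run stores at most N paths and tries at most three rotations of each. So the whole sequence is found in polynomial time. ∎

## 6. What remains open

The snake by rows has (m−1)(n−1) more horizontal edges than the snake by columns, and a backbite replaces one edge. So the diameter of the backbite graph lies between (m−1)(n−1) and N² + 20N. We do not determine its order, and we do not prove rapid mixing. Our argument uses planarity, and it leaves open the ergodicity of backbites on three-dimensional boxes [3].

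## References

[1] M. L. Mansfield, Monte Carlo studies of polymer chain dimensions in the melt, *J. Chem. Phys.* 77 (1982), 1554–1559.

[2] R. Oberdorf, A. Ferguson, J. L. Jacobsen and J. Kondev, Secondary structures in long compact polymers, *Phys. Rev. E* 74 (2006), 051801; arXiv:cond-mat/0508094.

[3] J. L. Jacobsen, Unbiased sampling of globular lattice proteins in three dimensions, *Phys. Rev. Lett.* 100 (2008), 118102; arXiv:0709.2323.

[4] A. Kazazi, Reconfiguration of Hamiltonian cycles in rectangular grid graphs, arXiv:2601.06731 (2026).

[5] A. Kazazi, *Reconfiguration of Hamiltonian Cycles and Paths in Rectangular Grid Graphs*, PhD dissertation, York University, 2025; arXiv:2601.06749.

[6] A. Kazazi, Connectivity of the reconfiguration graph of Hamiltonian paths, arXiv:2610.05068 (2026).

[7] A. Kazazi, Backbite reconfiguration of Hamiltonian paths under Ore's condition, arXiv:2612.06842 (2026).

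[8] R. I. Nishat, V. Srinivasan and S. Whitesides, 1-complex s,t Hamiltonian paths: structure and reconfiguration in rectangular grids, *J. Graph Algorithms Appl.* 27 (2023), 281–327.

[9] L. Pósa, Hamiltonian circuits in random graphs, *Discrete Math.* 14 (1976), 359–364.
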